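\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}

\title[Seshadri constants of spanned vector bundles]{A uniform lower bound for Seshadri constants\\ of ample and spanned vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

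\begin{document}

\begin{abstract}
In this paper, we prove that the Seshadri constant of an ample and globally generated vector bundle at a general point has an explicit positive lower bound depending only on the dimension and the rank. This follows from a bound along the general fiber of an arbitrary fibration. We show that neither the generality of the point nor the dependence on the rank can be dropped, even on the projective plane, which answers a question of Biswas--Hanumanthu--Misra. We also confirm a conjecture of Fulger--Murayama on Seshadri constants of tangent bundles.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an ample vector bundle of rank $r$ on a complex projective variety $X$ of dimension $n\ge1$. Write $\pi:\PP(E)\to X$ for the bundle of one-dimensional quotients and $\xi$ for $\calO_{\PP(E)}(1)$. The local positivity of $E$ at a point $x$ is measured by the positivity of $\xi$ along the whole fiber $\pi^{-1}(x)$.

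\begin{definition}[\cite{Hac00,FM}]
Let $f:Y\to X$ be a surjective morphism of projective varieties and $L$ a line bundle on $Y$. The \textit{Seshadri constant} of $L$ over $x\in X$ is
\[
\eps(L,f;x):=\inf_\Gamma\frac{L\cdot\Gamma}{\mult_x f_*\Gamma},
\]
where $\Gamma\subset Y$ runs over the irreducible curves that meet $f^{-1}(x)$ and are not contained in it. For a vector bundle we put $\eps(E;x):=\eps(\xi,\pi;x)$.
\end{definition}

For $r=1$ this is Demailly's constant. It is at least $1$ everywhere if $E$ is globally generated, and Ein--K\"uchle--Lazarsfeld \cite{EKL} proved that it is always at least $1/n$ at very general points.

In higher rank, already the globally generated case is unclear. Beltrametti--Schneider--Sommese \cite{BSS} obtained $\eps(E;x)\ge1$ for very ample bundles, and Hacon \cite{Hac00} proved the same for ample and globally generated bundles on smooth curves. However, Hacon \cite{Hac96} also found ample and globally generated bundles on K3 surfaces with $\eps(E;x)<1$ at every point. The problem is therefore to find what replaces the bound $1$. Hacon's estimate in \cite{Hac00} depends on the Chern classes and on a stability condition. Biswas--Hanumanthu--Misra \cite[Theorem 4.2]{BHM} obtained the bound $1/r$ when a single quotient of $E$ computes the minimal slope on every curve. To our knowledge, no bound depending only on $n$ and $r$ was known.

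We obtain such a bound from the following statement about line bundles.

\begin{theorem}[Main Theorem]\label{main}
Let $f:Y\to X$ be a surjective morphism of complex projective varieties, with $\dim Y=d$ and $\dim X=n\ge1$. Let $L$ be an ample and globally generated line bundle on $Y$, and let $\delta$ be the degree of a general fiber of $f$ with respect to $L$. Then there is a dense Zariski open set $U\subset X$ such that
\[
\eps(L,f;x)\ \ge\ c(d,\delta):=\max\{3,d,\delta\}^{-3(d+1)^{d+1}}\qquad\text{for all }x\in U.
\]
\end{theorem}

The fibers of $\pi$ have degree $a^{r-1}$ with respect to $a\xi$. Hence the case $Y=\PP(E)$ reads as follows.

\begin{corollary}\label{bundle}
Let $E$ be an ample vector bundle of rank $r$ on a complex projective variety of dimension $n$, and let $x$ be a general point.
\begin{enumerate}[$(\rm i)$]
\item If $E$ is globally generated, then $\eps(E;x)\ge c(n+r-1,1)$.
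\item More generally, if $a\xi$ is globally generated for some $a\ge1$, then
\[
\eps(E;x)\ge a^{-1}c(n+r-1,a^{r-1}).
\]
\end{enumerate}
\end{corollary}

\begin{remark}
\begin{enumerate}[$(\rm i)$]
\item The constant in Theorem \ref{main} involves neither $L^d$ nor the canonical class, and the varieties may be singular. We make no attempt to optimize it.
\item For ample bundles that are not globally generated, our bound still depends on $a$. We do not know whether this dependence can be removed.
\end{enumerate}
\end{remark}

Let us explain the proof. Sections of $L$ define a finite map $\varphi:Y\to\PP^d$. A curve $\Gamma$ is controlled by B\'ezout's theorem unless $\varphi(\Gamma)$ lies in the image of the fiber $f^{-1}(x)$. Such curves do occur, since $\varphi$ may have arbitrarily large degree. We show that the local multiplicities of the relevant equations are nevertheless bounded when $x$ is general (Proposition \ref{mult}). For this we alternate radicals and Jacobian determinants, an idea taken from Kohn's algorithm for subelliptic multipliers \cite{Kohn}. As in \cite{EKL}, we differentiate only in the parameter $x$, which does not raise degrees on $\PP^d$. The multiplicity estimate then produces a form of bounded degree that is nonzero on $\Gamma$ and vanishes wherever $\Gamma$ meets the fiber.

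As a first application, we obtain effective generation of jets.

\begin{corollary}[Corollary \ref{jets}]
Let $X$ be smooth and let $E$ be ample and globally generated. If $m,s\ge0$ and $(m+r)\,c(n+r-1,1)>n+s$, then $K_X\otimes S^mE\otimes\det E$ generates $s$-jets at a general point.
\end{corollary}

Secondly, global generation is not needed when $Y$ is smooth and $-K_Y$ is nef, at the cost of a smaller constant (Corollary \ref{nefK}). This covers all ample bundles $E$ for which $\PP(E)$ is Fano.

Thirdly, Biswas--Hanumanthu--Misra \cite[Question 3.2]{BHM} asked whether $\eps(E;x)\ge1$ for every ample bundle $E$ on $\PP^n$ and every point $x$. The answer is negative, and the examples show that the restrictions in Corollary \ref{bundle}-(i) are necessary.

\begin{theorem}[Propositions \ref{special} and \ref{rank}]
Let $\eta>0$.
\begin{enumerate}[$(\rm i)$]
\item There are an ample and globally generated bundle $E$ of rank two on $\PP^2$ and a point $x$ with $\eps(E;x)<\eta$.
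\item For every $n\ge2$, there is an ample and globally generated bundle $E$ on $\PP^n$ with $\eps(E;x)<\eta$ at every point.
\end{enumerate}
\end{theorem}

Finally, Fulger--Murayama \cite{FM} conjectured the following characterization of projective space. They proved it for Fano varieties, for surfaces, and for general points in characteristic zero. Chang \cite{Chang} proved the toric case. We give a short reduction to the Fano case, which is independent of Theorem \ref{main}.

\begin{theorem}[Theorem \ref{tangent}]
Let $X$ be a smooth projective variety of dimension $n\ge1$ over an algebraically closed field. If $\eps(T_X;x)>0$ at one closed point $x$, then $X\simeq\PP^n$.
\end{theorem}

The remaining sections are arranged in the following way.
\begin{itemize}
\item Section \ref{prelim} fixes notation and collects the tools from commutative algebra.
\item Section \ref{proof} contains the multiplicity estimate and the proof of Theorem \ref{main}.
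\item Section \ref{appl} contains the applications, the examples and the result on tangent bundles.
\end{itemize}

\section{Preliminaries}\label{prelim}

\subsection{Notation and convention}
\begin{itemize}
\item Varieties are reduced and irreducible. They are defined over $\CC$, except in Section \ref{sec tangent}.
\item A \textit{form} is a homogeneous polynomial in $u=(u_0,\ldots,u_d)$.
\item The \textit{degree} of a closed subset of $\PP^d$ is the sum of the degrees of all its irreducible components.
\item We write $\fm_x$ for the maximal ideal of the analytic local ring $\calO_{X,x}$.
\end{itemize}

\subsection{Seshadri constants}
Let $\Gamma\subset Y$ be an irreducible curve not contained in a fiber of $f$. Let $C$ be its normalization and $\gamma:C\to X$ the induced map. Then
\begin{equation}\label{eq mult}
\mult_xf_*\Gamma=\sum_{p\in\gamma^{-1}(x)}\ord_p(\gamma^*\fm_x),
\end{equation}
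since both sides are the degree on $C$ of the exceptional divisor of the blow-up of $x$.

Suppose that $E$ is ample and $X$ is smooth. Let $\sigma$ be the blow-up of $\PP(E)$ along $\pi^{-1}(x)$, with exceptional divisor $T$. Then $\eps(E;x)$ is the largest $t$ for which $\sigma^*\xi-tT$ is nef. Taking the top self-intersection gives
\begin{equation}\label{eq vol}
\binom{n+r-1}{n}\,\eps(E;x)^n\le\xi^{n+r-1}.
\end{equation}
For these facts see \cite{Hac00} and \cite[Section 3]{FM}.

\subsection{Some results used in the proof}
Let $K$ be a field of characteristic zero.

\begin{theorem}[B\'ezout inequality, {\cite[Proposition 2.3]{HS}}]\label{bezout}
A closed subset of $\PP^d_K$ defined by forms of degree at most $D$, where $D\ge1$, has degree at most $D^d$.
\end{theorem}

\begin{theorem}[Effective Nullstellensatz, \cite{Kol88}]\label{null}
Let $I\subset K[u_0,\ldots,u_d]$ be generated by forms of degree at most $D$, where $D\ge3$. Then $G^{D^{d+1}}\in I$ for every $G\in\sqrt I$.
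\end{theorem}

\begin{theorem}[Brian\c con--Skoda, \cite{BS}]\label{BS}
For an ideal $I\subset\CC\{z_1,\ldots,z_n\}$, the integral closure of $I^n$ is contained in $I$.
\end{theorem}

Recall also the valuative criterion: a germ $g$ is integral over $I$ if and only if $\ord\gamma^*g\ge\ord\gamma^*I$ for every germ of a holomorphic arc $\gamma$ through the origin.

The next lemma is Mumford's construction with cones \cite[proof of Theorem 1]{Mum}.

\begin{lemma}\label{equations}
Let $W\subsetneq\PP^d_K$ be a nonempty reduced closed subscheme of degree at most $\Delta$. Then the forms of degree $\Delta$ vanishing on $W$ have zero set $W$. They generate the ideal sheaf of $W$ at the generic point of each component.
\end{lemma}

\begin{proof}
Since $W$ is geometrically reduced, we may assume that $K$ is algebraically closed. Let $W'$ be a component of dimension $k$. A general linear projection to $\PP^{k+1}$ maps $W'$ onto a hypersurface of degree at most $\deg W'$. The equations of these hypersurfaces define $W'$ as a set, and their differentials span the conormal space at any given smooth point. Now multiply one such equation for each component, and raise the degree to $\Delta$ by an arbitrary factor. At a general point of $W'$, all factors other than the one belonging to $W'$ can be chosen nonzero. Both assertions follow.
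\end{proof}

\section{Proof of the Main Theorem}\label{proof}

We keep the notation of Theorem \ref{main} and put
\[
D:=\max\{3,d,\delta\},\qquad D_i:=D^{(d+1)^i},\qquad e:=D^{3(d+1)^d}.
\]
Since $L$ is ample and globally generated, $d+1$ general sections define a finite morphism $\varphi:Y\to\PP^d$ with $\varphi^*\calO(1)=L$. Let $Z\subset X\times\PP^d$ be the image of $(f,\varphi)$. The projection $Z\to\PP^d$ is finite.

Let $K=\CC(X)$. The generic fiber $Z_K\subset\PP^d_K$ is reduced of dimension $d-n$, and it has degree at most $\delta$ by the projection formula. Fix a transcendence basis $z_1,\ldots,z_n$ of $K$ over $\CC$. The derivations $\partial_j=\partial/\partial z_j$ act on $K[u]$ through the coefficients, so they preserve the space of forms of any given degree.

\subsection{A descending chain of subvarieties}
Let $\calF_0$ be a basis of the space of forms of degree $D$ over $K$ that vanish on $Z_K$. By Lemma \ref{equations}, its zero set is $W_0:=Z_K$.

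Suppose that we have constructed a finite set $\calF_i$ of forms of degree at most $D_i$, whose zero set $W_i\subset Z_K$ is nonempty. We give $W_i$ the reduced structure. By Theorem \ref{bezout}, it has degree at most $D_i^d$. Let $\calG_i$ be a basis of the space of forms of degree $D_i^d$ vanishing on $W_i$, and define
\[
\calF_{i+1}:=\calG_i\cup\big\{\det(\partial_jG_k)_{1\le j,k\le n}\ :\ G_1,\ldots,G_n\in\calG_i\big\}.
\]
These forms have degree at most $nD_i^d\le D_i^{d+1}=D_{i+1}$. Their zero set $W_{i+1}$ is contained in $W_i$ by Lemma \ref{equations}. Moreover, Theorem \ref{null} gives identities
\begin{equation}\label{eq null}
G^{D_{i+1}}=\sum_{F\in\calF_i}B_{G,F}\,F\qquad(G\in\calG_i),\qquad B_{G,F}\in K[u].
\end{equation}

\begin{lemma}\label{drop}
The set $W_{i+1}$ contains no irreducible component of $W_i$.
\end{lemma}

\begin{proof}
Let $W$ be a component of $W_i$, and let $\overline W\subset Z$ be its closure in $X\times\PP^d$. It dominates $X$. Take a general point $(x,[u])\in\overline W$. There $X$ and $\overline W$ are smooth, the $z_j$ are local coordinates on $X$, and $\calG_i$ generates the ideal of $\overline W$ by Lemma \ref{equations}. Since $\overline W\to\PP^d$ is finite and the characteristic is zero, its differential is injective at this point.

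Suppose that $v\in\CC^n$ satisfies $\sum_jv_j\,\partial_jG(x,u)=0$ for all $G\in\calG_i$. Then $(v,0)\in T_xX\oplus T_{[u]}\PP^d$ is tangent to $\overline W$ and projects to zero in $T_{[u]}\PP^d$. Hence $v=0$. Thus the matrix $(\partial_jG(x,u))_{j,G}$ has rank $n$, and one of its maximal minors does not vanish on $W$. This minor belongs to $\calF_{i+1}$.
\end{proof}

As $\dim W_0\le d-1$, Lemma \ref{drop} shows that the construction stops with $W_s=\emptyset$ for some $s\le d$. Only finitely many polynomials have appeared. Hence there is a dense smooth Zariski open set $U\subset X$ with the following properties:
\begin{enumerate}[(a)]
\item the $z_j$ are regular on $U$ and give local coordinates at each of its points;
\item the coefficients of all members of $\calF_i$ and $\calG_i$, and of all $B_{G,F}$, are regular on $U$;
\item the members of $\calF_0$ vanish on $Z\cap(U\times\PP^d)$;
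\item the members of $\calF_s$ have no common zero on $U\times\PP^d$.
\end{enumerate}
We will prove Theorem \ref{main} for this $U$.

\subsection{The multiplicity estimate}
For $x\in U$ and $u\in\CC^{d+1}\setminus\{0\}$, consider the ideal
\[
I_{x,u}:=\big(F(\,\cdot\,,u)\ :\ F\in\calF_0\big)\subset\calO_{X,x}.
\]
It is essential that the following estimate holds for every $u$.

\begin{proposition}\label{mult}
For all $x\in U$ and all $u\ne0$, we have $\fm_x^e\subset I_{x,u}$.
\end{proposition}

\begin{proof}
Let $\gamma:(\CC,0)\to(X,x)$ be a nonconstant holomorphic arc, and put $\nu=\ord\gamma^*\fm_x$. Define
\[
\tau_i:=\frac1\nu\min_{F\in\calF_i}\ord_tF(\gamma(t),u)\in[0,+\infty].
\]
We claim that
\begin{equation}\label{eq step}
\tau_{i+1}\ge\frac{\tau_i}{D_{i+1}}-1\qquad(0\le i<s).
\end{equation}

By \eqref{eq null} and (b), every $G\in\calG_i$ satisfies $\ord_tG(\gamma(t),u)\ge\nu\tau_i/D_{i+1}$. It remains to treat a determinant $J=\det(\partial_jG_k)$ with $G_k\in\calG_i$. Write $\gamma_j=z_j\circ\gamma$. Since $u$ is fixed, the chain rule gives
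\[
\sum_{j=1}^n\partial_jG_k(\gamma(t),u)\,\gamma_j'(t)=\frac{d}{dt}\,G_k(\gamma(t),u),\qquad k=1,\ldots,n.
\]
The right hand sides have order at least $\nu\tau_i/D_{i+1}-1$. By Cramer's rule, so does $J(\gamma(t),u)\,\gamma_j'(t)$ for every $j$. One of the $\gamma_j'$ has order exactly $\nu-1$. Therefore
\[
\ord_tJ(\gamma(t),u)\ge\frac{\nu\tau_i}{D_{i+1}}-\nu,
\]
which proves \eqref{eq step}.

By (d), we have $\tau_s=0$. Descending induction with \eqref{eq step} shows that every $\tau_i$ is finite and that $\tau_i+1\le2D_{i+1}(\tau_{i+1}+1)$. Hence
\[
\tau_0\le N:=2^dD_1\cdots D_d.
\]
In other words, $\ord\gamma^*I_{x,u}\le N\ord\gamma^*\fm_x$ for every arc $\gamma$. By the valuative criterion, $\fm_x^{nN}$ is integral over $I_{x,u}^n$. Theorem \ref{BS} now yields $\fm_x^{nN}\subset I_{x,u}$. Finally, $n2^d\le D^{d+1}$ and $\sum_{i=1}^d(d+1)^i\le2(d+1)^d$, so that $nN\le e$.
\end{proof}

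\subsection{Proof of Theorem \ref{main}}
Fix $x\in U$, and subtract constants from the $z_j$ so that they vanish at $x$. Let $\Gamma\subset Y$ be an irreducible curve that meets $f^{-1}(x)$ and is not contained in it. Let $C$ be its normalization, and let
\[
\gamma:C\to X,\qquad\psi:C\to\PP^d
\]
be the maps induced by $f$ and $\varphi$. Then $\deg\psi^*\calO(1)=L\cdot\Gamma$.

Put $R=\calO_{X,x}/\fm_x^{e+1}$, with the basis of monomials in $z$ of degree at most $e$. Its dimension is $\ell=\binom{n+e}{n}$. For $u\in\CC^{d+1}$, consider the linear map
\[
\Phi(u):R^{\calF_0}\longrightarrow R,\qquad(a_F)\longmapsto\sum_{F\in\calF_0}a_F\,F(\,\cdot\,,u).
\]
The entries of its matrix are forms of degree $D$ with complex coefficients. By Proposition \ref{mult}, the image of $\Phi(u)$ contains $z_1^e,\ldots,z_n^e$ for every $u\ne0$.

Let $\rho\ge1$ be the maximal rank of $\Phi(u)$ for $[u]\in\psi(C)$. Choose a $\rho\times\rho$ minor $h(u)$ that does not vanish identically on $\psi(C)$. It is a form of degree $\rho D\le\ell D$.

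\begin{lemma}\label{vanishing}
For every $p\in\gamma^{-1}(x)$, we have $\ord_p\psi^*h\ge\ord_p\gamma^*\fm_x$.
\end{lemma}

\begin{proof}
Let $t$ be a coordinate centered at $p$, and let $u(t)\in\CC^{d+1}\setminus\{0\}$ be a local holomorphic lift of $\psi$. Put $\nu=\ord_p\gamma^*\fm_x$, and choose $j$ with $\ord_p(z_j\circ\gamma)=\nu$.

Whenever $h(u(t))\ne0$, the $\rho$ columns used in $h$ form a basis of the image of $\Phi(u(t))$, and this image contains $z_j^e$. By Cramer's rule, the coordinates of $h(u(t))z_j^e$ in this basis are polynomials in $u(t)$. Hence there are polynomials $a_F(z,t)$ in $z$, with coefficients holomorphic near $t=0$, such that
\[
Q(z,t):=h(u(t))\,z_j^e-\sum_{F\in\calF_0}a_F(z,t)\,F(z,u(t))
\]
has no terms of degree $\le e$ in $z$ when $h(u(t))\neq0$. By continuity, this holds for all small $t$. Thus $Q\in(z_1,\ldots,z_n)^{e+1}\CC\{z,t\}$.

Now substitute $z=\gamma(t)$. Since $(\gamma(t),\psi(t))\in Z$, each $F(\gamma(t),u(t))$ vanishes identically by (c). We obtain
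\[
\ord_th(u(t))+e\nu=\ord_tQ(\gamma(t),t)\ge(e+1)\nu,
\]
as required.
\end{proof}

The section $\psi^*h$ is a nonzero section of a line bundle of degree at most $\ell D\,(L\cdot\Gamma)$. By \eqref{eq mult} and Lemma \ref{vanishing},
\[
\mult_xf_*\Gamma\le\sum_{p\in\gamma^{-1}(x)}\ord_p\psi^*h\le\ell D\,(L\cdot\Gamma).
\]
Since $\ell\le(e+1)^n\le(De)^d$, we have
\[
\ell D\le D^{\,d+1+3d(d+1)^d}\le D^{3(d+1)^{d+1}}=c(d,\delta)^{-1}.
\]
This completes the proof of Theorem \ref{main}.\qed

\section{Applications and examples}\label{appl}

\subsection{Adjoint bundles}

The passage from Seshadri constants to jets is standard; compare \cite[Proposition 6.7]{FM}.

\begin{corollary}\label{jets}
Let $E$ be an ample and globally generated bundle of rank $r$ on a smooth projective variety $X$ of dimension $n$. Then there is a dense Zariski open set on which $K_X\otimes S^mE\otimes\det E$ generates $s$-jets for all $m,s\ge0$ with
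\[
(m+r)\,c(n+r-1,1)>n+s.
\]
\end{corollary}

\begin{proof}
Take $x$ as in Corollary \ref{bundle}-(i). Let $\sigma:\widetilde Y\to\PP(E)$ be the blow-up along $\pi^{-1}(x)$, with exceptional divisor $T$. Then $M:=(m+r)\sigma^*\xi-(n+s)T$ is the sum of a nef class and a positive multiple of $\sigma^*\xi$, so it is nef and big. Moreover,
\[
K_{\widetilde Y}+M=\sigma^*\big(m\xi+\pi^*(K_X+\det E)\big)-(s+1)T.
\]
The Kawamata--Viehweg vanishing theorem therefore gives
\[
H^1(X,K_X\otimes S^mE\otimes\det E\otimes\fm_x^{s+1})=0.\qedhere
\]
\end{proof}

\begin{corollary}\label{nefK}
Let $f:Y\to X$, $d$, $n$ and $\delta$ be as in Theorem \ref{main}, but assume only that $L$ is ample. Suppose that $Y$ is smooth and that $bL-K_Y$ is nef for an integer $b\ge0$. Put $a=b+1+\binom{d+1}{2}$. Then
\[
\eps(L,f;x)\ge a^{-1}c(d,a^{d-n}\delta)\qquad\text{for general }x\in X.
\]
\end{corollary}

\begin{proof}
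The divisor $A=aL-K_Y$ is ample, and $A^k\cdot V\ge(a-b)^k>\binom{d+1}{2}^k$ for every subvariety $V$ of dimension $k\ge1$. By the theorem of Angehrn--Siu \cite{AS}, these inequalities imply that $K_Y+A=aL$ is globally generated. Apply Theorem \ref{main} to $aL$.
\end{proof}

\subsection{Counterexamples on projective space}
Both examples use the following construction, which goes back to Gieseker \cite{Gie}. Let $\mathcal N$ be a bundle of rank $n$ on $\PP^n$, generated by a subspace $V\subset H^0(\PP^n,\mathcal N)$ of dimension $n+r$. Define $E$ by
\[
0\longrightarrow\mathcal N^*\longrightarrow V^*\otimes\calO_{\PP^n}\longrightarrow E\longrightarrow0.
\]
Then $E$ is globally generated of rank $r$. If $|V|$ denotes the space of lines in $V$, then
\[
\PP(E)=\{(p,[v])\in\PP^n\times|V|\ :\ v(p)=0\},
\]
and $\xi$ is the pullback of $\calO_{|V|}(1)$. Hence $E$ is ample if and only if every nonzero $v\in V$ has finitely many zeros. In that case $\xi^{n+r-1}=c_n(\mathcal N)$. We denote by $B\subset H^0(\PP^n,\mathcal N)$ the closed cone of sections with infinitely many zeros.

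\begin{proposition}\label{special}
For every integer $m\ge3$, there are an ample and globally generated bundle $E$ of rank two on $\PP^2$ and a point $x$ with $\eps(E;x)\le1/m$.
\end{proposition}

\begin{proof}
Take four general points $p_1=x,p_2,p_3,p_4$, and let $q_0,q_1$ span the pencil of conics through them. On the blow-up of these points, let $H$ be the class of a line, $T_i$ the exceptional curves, and $P=2H-\sum T_i$ the class of the pencil. The class $P+T_2=2H-T_1-T_3-T_4$ is base point free and big, and hence so is $mP+T_2$. Let $C$ be a general member of $|mP+T_2|$. It is smooth and irreducible, with
\[
C\cdot P=1,\qquad C\cdot T_1=m,\qquad C\cdot H=2m.
\]
Its image $C_0\subset\PP^2$ is an irreducible curve of degree $2m$ through all four points, and $\mult_xC_0=m$. The ideal of the four points is $(q_0,q_1)$. So $C_0$ has an equation $q_0g_1-q_1g_0=0$ with $\deg g_i=2m-2$.

Put $\mathcal N=\calO(2)\oplus\calO(2m-2)$ and $v_i=(q_i,g_i)$ for $i=0,1$. Let $V$ be spanned by $v_0,v_1$ and two general sections $v_2,v_3$.

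We first check that $V$ generates $\mathcal N$. Outside $C_0$, the sections $v_0,v_1$ already do so. At a point of $C_0\setminus\{p_1,\ldots,p_4\}$ they span a line, so failure of generation imposes two conditions on $(v_2,v_3)$. At each $p_i$ it imposes at least one. As $\dim C_0=1$, a general pair $(v_2,v_3)$ fails nowhere.

Next we check that $E$ is ample. A nonzero combination of $v_0$ and $v_1$ vanishes only on the intersection of a conic with $C_0$, which is finite. Hence $B\cap\langle v_0,v_1\rangle=0$. A section $(q,g)$ lies in $B$ only if $q=0$ or $g$ vanishes on a component of the conic $\{q=0\}$. So $B$ has codimension at least $\min\{6,2m-1\}\ge5$. Its image in $H^0(\mathcal N)/\langle v_0,v_1\rangle$ is a cone of codimension at least $3$, which a general two-dimensional subspace meets only at the origin. Thus $B\cap V=0$.

Finally, $q_1(p)v_0-q_0(p)v_1$ vanishes at $p$ for each $p\in C_0$. Hence
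\[
p\longmapsto\big(p,[\,q_1(p)v_0-q_0(p)v_1\,]\big)
\]
extends to a map $C\to\PP(E)$. Its image $\Gamma$ satisfies $\pi_*\Gamma=C_0$ and $\xi\cdot\Gamma=P\cdot C=1$. Therefore $\eps(E;x)\le1/m$.
\end{proof}

\begin{proposition}\label{rank}
Fix $n\ge2$. For every $r\ge n$ there is an ample and globally generated bundle $E_r$ of rank $r$ on $\PP^n$, such that
\[
\sup_{x\in\PP^n}\eps(E_r;x)=O\big(r^{-\frac{n-1}{2n}}\big)\qquad\text{as }r\to\infty.
\]
\end{proposition}

\begin{proof}
Put $b=n+r$ and $a=\lceil\sqrt{2b}\,\rceil$, and let $\mathcal N=\calO(a)^{\oplus(n-1)}\oplus\calO(b)$. Take a general subspace $V\subset H^0(\mathcal N)$ of dimension $n+r$. It generates $\mathcal N$, because $n+r\ge2n$.

Vanishing on a given $k$-dimensional variety imposes at least $\binom{t+k}{k}$ conditions on forms of degree $t$, as one sees from a finite linear projection onto $\PP^k$. Let $(f_1,\ldots,f_n)\in B$, and take the first $i$ for which $f_1,\ldots,f_i$ do not meet properly. Then $f_i$ vanishes on one of the finitely many components of $\{f_1=\cdots=f_{i-1}=0\}$, each of dimension $n-i+1$. This imposes at least $\binom{a+2}{2}\ge b$ conditions if $i<n$, and at least $b+1$ conditions if $i=n$. Hence $B$ has codimension at least $\dim V$. So $B\cap V=0$, and the resulting bundle $E_r$ is ample.

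By \eqref{eq vol}, every point $x$ satisfies
\[
\eps(E_r;x)^n\le\frac{c_n(\mathcal N)}{\binom{n+r-1}{n}}\le\frac{n!\,a^{n-1}b}{r^n}=O\big(r^{-\frac{n-1}{2}}\big).\qedhere
\]
\end{proof}

\subsection{The tangent bundle}\label{sec tangent}
Here the ground field is algebraically closed, of any characteristic. We use three known facts about a smooth projective variety $X$ and a closed point $x\in X$.
\begin{enumerate}[(1)]
\item If $K_X\cdot C<0$ for an irreducible curve $C$ through $x$, then a rational curve passes through $x$ (Mori's bend-and-break, see \cite[Section II.5]{Kol96}).
\item If $X$ is covered by a proper irreducible family of rational curves through $x$, none of which degenerates to a reducible or nonreduced cycle, then $X$ has Picard number one \cite[II.4.21]{Kol96}.
\item If $X$ is Fano and $\eps(T_X;x)>0$, then $X$ is a projective space \cite[Theorem A]{FM}.
\end{enumerate}

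\begin{theorem}\label{tangent}
If $\dim X=n\ge1$ and $\eps(T_X;x)>0$, then $X\simeq\PP^n$.
\end{theorem}

\begin{proof}
Put $\eps=\eps(T_X;x)$. Let $g:C\to X$ be the normalization of an irreducible curve through $x$, and let $F$ be the class of a fiber of $\PP(g^*T_X)\to C$. An irreducible curve $\Gamma\subset\PP(g^*T_X)$ dominating $C$ pushes forward to a cycle on $X$ with multiplicity at least $F\cdot\Gamma$ at $x$. Hence $\xi\cdot\Gamma\ge\eps\,F\cdot\Gamma$, and $\xi-\eps F$ is nef. It follows that every line bundle quotient of $g^*T_X$ has positive degree, and that
\begin{equation}\label{eq K}
\deg g^*T_X=(\xi-\eps F)^n+n\eps>0.
\end{equation}

By (1), there are rational curves through $x$. Choose one of minimal degree with respect to a fixed ample divisor, with normalization $g:\PP^1\to X$ and $g(0)=x$. All summands of $g^*T_X$ have positive degree, so $H^1(\PP^1,g^*T_X(-2))=0$. Therefore the deformations of $g$ that keep $g(0)=x$ sweep out a dense subset of $X$. A limit cycle of these curves has a rational component through $x$. By minimality of the degree, that component is the whole cycle. So the closure of the family satisfies the hypothesis of (2), and $X$ has Picard number one. By \eqref{eq K}, $X$ is Fano, and (3) completes the proof.
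\end{proof}

\end{document}
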